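\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\tphi}{\widetilde{\varphi}}

\begin{document}

\title{Orthogonally additive polynomials on group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary locally compact group $G$, we show that each continuous orthogonally additive $m$-homogeneous polynomial on $L^1(G)$ is a bounded linear function of the $m$-th convolution power. We obtain the same representation on unital Banach algebras generated by doubly power-bounded elements, and we determine the compact groups whose Fourier algebras admit it in every degree.
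\end{abstract}

\maketitle

\section{Introduction}

The description of orthogonally additive polynomials goes back to 1991, when K. Sundaresan determined them on the spaces $\ell_p$ and $L_p$ (cf. \cite{Sun}). Let $A$ be a complex Banach algebra and $Y$ a Banach space. A mapping $P:A\to Y$ is a \emph{continuous $m$-homogeneous polynomial} if $P(a)=\varphi(a,\dots,a)$ for a bounded symmetric $m$-linear map $\varphi$, called the \emph{polar} of $P$. We write $a\perp b$ when $ab=ba=0$, and $P$ is \emph{orthogonally additive} if
$$P(a+b)=P(a)+P(b)\quad\hbox{whenever } a\perp b.$$
The obvious examples are the \emph{standard} polynomials $P(a)=\Phi(a^m)$, where $\Phi:A\to Y$ is bounded and linear. Their polars are
\begin{equation}\label{eq polar}
\varphi(a_1,\dots,a_m)=\frac1{m!}\sum_{\sigma\in S_m}\Phi(a_{\sigma(1)}\cdots a_{\sigma(m)}).
\end{equation}

On $C(K)$ there are no other examples, by results of D. P\'erez-Garc\'{\i}a and I. Villanueva \cite{PGV} and of Y. Benyamini, S. Lassalle and J.G. Llavona \cite{BLL}. C. Palazuelos, A.M. Peralta and I. Villanueva \cite{PPV} proved the same for all C$^*$-algebras. Their theorem is the polynomial counterpart of S. Goldstein's description of orthogonal forms \cite{Gold}. Later work deals with holomorphic functions, Banach function algebras, approximable operators and non-commutative $L^p$-spaces (see, for example, \cite{AEV,AGV1,AGV2,CLZ,PePu} and \cite{Vil}). The general question, formulated in \cite[\S 1]{AEGV}, is the following.

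\begin{problem}\label{pr general}
On which Banach algebras is every continuous orthogonally additive homogeneous polynomial standard?
\end{problem}

The two principal classes of examples in the theory of zero products are C$^*$-algebras and group algebras (cf. \cite{ABEV09}). For the second class only partial answers have been available.

\begin{problem}\label{pr group}
Let $G$ be a locally compact group. Is every continuous orthogonally additive $m$-homogeneous polynomial on $L^1(G)$ standard?
\end{problem}

J. Alaminos, M. Bre\v{s}ar, \v{S}. \v{S}penko and A.R. Villena \cite{ABSV} obtained the representation on a class of commutative algebras which contains $L^1(G)$ for abelian $G$. J. Alaminos, J. Extremera, M.L.C. Godoy and A.R. Villena \cite{AEGV} solved Problem \ref{pr group} for compact groups. For $m=2$ the answer can be deduced from the theory of bilinear maps vanishing on two-sided zero products (see \cite{ABEV21}). As far as we know, the case $m\geq3$ has remained open even for free groups.\smallskip

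We give a positive solution to Problem \ref{pr group} for every group and every degree (Theorem \ref{th group}). We first treat unital Banach algebras generated by doubly power-bounded elements, with no assumption of commutativity (Theorem \ref{th unital}). Section 4 concerns the Fourier algebra $A(G)$, on which a polynomial is known to be standard precisely when it is orthogonally additive and completely bounded \cite{AEV}. For compact $G$ we prove that complete boundedness can be dropped in all degrees if, and only if, the commutator subgroup of the identity component $G_e$ is trivial, $SU(2)$ or $SO(3)$ (Theorem \ref{th Fourier}).\smallskip

Following \cite{ABEV09} and \cite{ABSV}, we use spectral synthesis to control a polynomial on the commutative algebra generated by one group element. These subalgebras span a dense subspace of $\ell^1(G)$, but a polynomial is not determined by its values on a spanning set. We therefore differentiate along inner automorphisms, which allows us to release the variables of the polar one at a time. A second difficulty appears for non-discrete groups, where point masses do not belong to $L^1(G)$. There we show, by elliptic regularity, that the polar extends to measures in all its variables but one.

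\section{Orthogonally additive polynomials on unital Banach algebras}

From now on $m\geq2$. In this section $M$ is a unital Banach algebra and $A$ is a closed two-sided ideal of $M$. The cases we need are $A=M$, and $A=L^1(G)$ inside the measure algebra $M=M(G)$. We write $[a,b]=ab-ba$.\smallskip

A tuple $(s_1,\dots,s_m)$ in $M$ will be called a \emph{splitting} if there are $s\perp t$ in $M$ and a non-empty proper subset $I$ of $\{1,\dots,m\}$ such that $s_i=s$ for $i\in I$ and $s_i=t$ for $i\notin I$. A multilinear map $\psi$ on $A^k\times M^{m-k}$ is \emph{local} if
$$\psi(s_1x_1s_1,\dots,s_mx_ms_m)=0$$
for every splitting and every $(x_1,\dots,x_m)$ in its domain.

\begin{lemma}\label{l local}
Let $\varphi$ be the polar of an orthogonally additive $m$-homogeneous polynomial $P$ on $A$. If $U,V$ are subspaces of $A$ with $UV=VU=\{0\}$ and $0<k<m$, then $\varphi$ vanishes on $U^k\times V^{m-k}$. In particular, $\varphi$ is local.
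\end{lemma}

\begin{proof}
Let $a\in U$ and $b\in V$. The coefficient of $\lambda^k$ in $P(\lambda a+b)=\lambda^mP(a)+P(b)$ shows that $\varphi$ vanishes at $k$ copies of $a$ and $m-k$ copies of $b$. Now polarise in $a$ and in $b$. For the last assertion take $U=sAs$ and $V=tAt$.
\end{proof}

Let $W(\T^d)$ be the Wiener algebra of absolutely convergent Fourier series. A bounded function $T$ on $\mathbb{Z}^d$ defines a functional on $W(\T^d)$, whose \emph{support} is the set of common zeros of the functions $h\in W(\T^d)$ with $hT=0$. Closed subgroups of $\T^d$ are sets of spectral synthesis \cite[\S 7.5]{Rud}. Hence, if $T$ is supported in the diagonal $\{(\zeta,\dots,\zeta):\zeta\in\T\}$, it annihilates every function vanishing there, and $T(n_1,\dots,n_d)$ depends only on $n_1+\dots+n_d$.\smallskip

An invertible $g\in M$ is \emph{doubly power-bounded} if $\sup_{n\in\mathbb{Z}}\|g^n\|<\infty$. The set $\mathcal{D}(M)$ of these elements is invariant under all inner automorphisms. Each $g\in\mathcal{D}(M)$ gives a bounded homomorphism $f\mapsto f(g)=\sum_n\widehat f(n)g^n$ from $W(\T)$ to $M$, whose range we denote by $C_g$.

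\begin{proposition}\label{p diagonal}
Let $g\in\mathcal{D}(M)$ and $0\leq k\leq m$. Let $\psi$ be a bounded local form on $A^k\times M^{m-k}$, symmetric in the first $k$ and in the last $m-k$ variables. If $k\geq1$, assume also that
\begin{equation}\label{eq comm}
\psi([a_1,c],a_2,\dots,a_k,c,\dots,c)=0\qquad(a_i\in A,\ c\in C_g).
\end{equation}
Then, for fixed $a_1,\dots,a_k\in A$, the number
\begin{equation}\label{eq T}
\psi(g^{p_1}a_1g^{q_1},\dots,g^{p_k}a_kg^{q_k},g^{n_{k+1}},\dots,g^{n_m})
\end{equation}
depends only on the sum of all the exponents.
\end{proposition}

\begin{proof}
Let $T$ be the functional on $W(\T^{m+k})$ defined by \eqref{eq T}, and let $l_i,r_i,z_j\in\T$ be the variables dual to $p_i,q_i,n_j$. We must show that $T$ is supported in the diagonal.

Suppose $k\geq1$. For $f\in W(\T)$ and $w=w(l,r)\in W(\T^{2k})$ we have
\begin{equation}\label{eq w}
\big\langle T,\ w\cdot(f(r_1)-f(l_1))\,f(z_{k+1})\cdots f(z_m)\big\rangle=0.
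\end{equation}
Indeed, this is \eqref{eq comm} when $w$ is a character, and the characters span a dense subspace. Take open arcs $U,V$ with disjoint closures, and $v\in W(\T)$ equal to $0$ on $U$ and to $1$ on $V$. Let $w$ vanish whenever $(l_1,r_1)\notin U\times V$. For $|\lambda|>2\|f\|$ the function $\lambda+f(r_1)-f(l_1)$ is invertible in $W(\T^{2k})$. Applying \eqref{eq w} to $f+\lambda v$ and $w/(\lambda+f(r_1)-f(l_1))$, we get
$$\big\langle T,\ w\otimes(f+\lambda v)^{\otimes(m-k)}\big\rangle=0.$$
The left side is a polynomial in $\lambda$, so it also vanishes at $\lambda=0$. Polarisation gives $\langle T,w\otimes f_{k+1}\otimes\dots\otimes f_m\rangle=0$ for all $f_j\in W(\T)$. Since the admissible functions $w$ form an ideal, each of them satisfies $wT=0$. Thus $l_1=r_1$ on the support of $T$ and, by symmetry, $l_i=r_i$ there for every $i\leq k$.

Now let $k$ be arbitrary. Consider a point with $l_i=r_i=\zeta_i$ for $i\leq k$ and $z_j=\zeta_j$ for $j>k$, where $\zeta_1,\dots,\zeta_m$ are not all equal. Choose $\sigma,\tau\in W(\T)$ with $\sigma\tau=0$, $\sigma(\zeta_1)=1$, and $\tau(\zeta_i)=1$ whenever $\zeta_i\neq\zeta_1$. Put $\sigma_i=\sigma$ if $\zeta_i=\zeta_1$, and $\sigma_i=\tau$ otherwise. Then $(\sigma_i(g))_i$ is a splitting, and locality gives $hT=0$ for
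$$h=\prod_{i\leq k}\sigma_i(l_i)\sigma_i(r_i)\prod_{j>k}\sigma_j(z_j)^2.$$
As $h$ equals $1$ at our point, that point is outside the support.
\end{proof}

\begin{theorem}\label{th unital}
Let $A$ be a unital Banach algebra in which $\mathcal{D}(A)$ generates a dense subalgebra. Then every continuous orthogonally additive $m$-homogeneous polynomial $P:A\to Y$ is standard. In fact, $P(a)=\varphi(a^m,1,\dots,1)$.
\end{theorem}

\begin{proof}
By the Hahn--Banach theorem we can take $Y=\mathbb{C}$. After subtracting the standard polynomial $a\mapsto\varphi(a^m,1,\dots,1)$, we may assume, by \eqref{eq polar}, that
\begin{equation}\label{eq norm}
\varphi(a,1,\dots,1)=0\qquad(a\in A).
\end{equation}
We prove by induction on $k=0,\dots,m$ that
\begin{equation}\tag{$H_k$}
\varphi(a_1,\dots,a_k,c_{k+1},\dots,c_m)=0
\end{equation}
for all $a_i\in A$, $g\in\mathcal{D}(A)$ and $c_j\in C_g$. It is enough to check this when the $c_j$ are powers of $g$. The statement $(H_m)$ says that $\varphi=0$, and $(H_0)$ follows from Lemma \ref{l local}, Proposition \ref{p diagonal} and \eqref{eq norm}.

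Assume $(H_{k-1})$. Let $b\in A$, $g\in\mathcal{D}(A)$ and $c\in C_g$. Then $g_t=e^{tb}ge^{-tb}$ belongs to $\mathcal{D}(A)$ and $c_t=e^{tb}ce^{-tb}$ belongs to $C_{g_t}$, so $\varphi(a_2,\dots,a_k,c_t,\dots,c_t)=0$. The derivative at $t=0$ is
$$(m-k+1)\,\varphi([b,c],a_2,\dots,a_k,c,\dots,c)=0.$$
Thus Proposition \ref{p diagonal} applies for every $g$, and reduces $(H_k)$ to
\begin{equation}\label{eq ones}
\varphi(a_1,\dots,a_k,1,\dots,1)=0\qquad(a_i\in A).
\end{equation}
For $k=1$ this is \eqref{eq norm}. For $k\geq2$ the same proposition gives
$$\varphi(a_1,ga_2,a_3,\dots,a_k,1,\dots,1)=\varphi(a_1g,a_2,a_3,\dots,a_k,1,\dots,1)$$
for all $g\in\mathcal{D}(A)$. Hence, if $a_2$ is a product of elements of $\mathcal{D}(A)$, the left side of \eqref{eq ones} equals $\varphi(a_1a_2,1,a_3,\dots,a_k,1,\dots,1)$, which is zero by $(H_{k-1})$. Such products span a dense subspace, and \eqref{eq ones} follows.
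\end{proof}

\begin{remark}{\rm
Theorem \ref{th unital} solves Problem \ref{pr group} for discrete groups and recovers the theorem of \cite{PPV} for unital C$^*$-algebras. Since $1-2p\in\mathcal{D}(A)$ for each idempotent $p$, it also covers unital Banach algebras generated by idempotents. Among these are $M_n(B)$, for any unital Banach algebra $B$ and $n\geq2$, and the algebra of bounded operators on any Banach space isomorphic to its square.}
\end{remark}

\section{Orthogonally additive polynomials on group algebras}

Let $G$ be a locally compact group. Convolution in $M(G)$ is written as juxtaposition, and $1=\delta_e$. Until Theorem \ref{th group}, $\varphi$ denotes the polar of a scalar-valued continuous orthogonally additive $m$-homogeneous polynomial on $L^1(G)$. For $a\in L^1(G)$, the form $\varphi(a,\cdot,\dots,\cdot)$ is given by a kernel $F_a\in L^\infty(G^{m-1})$, which depends linearly on $a$ and satisfies $\|F_a\|_\infty\leq\|\varphi\|\,\|a\|_1$. Our first goal is to prove that $F_a$ is continuous.\smallskip

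We use the following classical facts (see \cite[Chapter IV]{MZ} and \cite{HM07}). There is an open $\sigma$-compact subgroup $H$ of $G$ such that every neighbourhood of $e$ contains a compact normal subgroup $K$ of $H$ with $H/K$ a Lie group. Let $\mathcal{K}$ be the family of all these subgroups. For $K\in\mathcal{K}$, the group $G_e\subseteq H$ maps onto $(H/K)_e$, and every one-parameter subgroup of $H/K$ lifts to one of $H$. Since Lie groups have no small subgroups, for given $K\in\mathcal{K}$ and $x\in G$ all sufficiently small members of $\mathcal{K}$ lie in $xKx^{-1}$. The normalised Haar measure $p_K$ of $K$ is an idempotent which commutes with all measures carried by $H$.

\begin{lemma}\label{l compact}
Let $K_0\in\mathcal{K}$ and $x_2,\dots,x_m\in G$. There exists $K\in\mathcal{K}$, contained in $K_0$, such that
$$\varphi(a,f_2,\dots,f_m)=\varphi(a,f_2p_K,\dots,f_mp_K)$$
whenever $a=p_{K_0}ap_{K_0}$ and $f_j\in L^1(x_jH)$.
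\end{lemma}

\begin{proof}
Choose $K_0\supseteq K_1\supseteq\dots\supseteq K_{m-1}=K$ in $\mathcal{K}$ with $K_{n+1}\subseteq x_jK_nx_j^{-1}\cap x_j^{-1}K_nx_j$ for all $j$, and put $p_n=p_{K_n}$. Writing $f_j=\delta_{x_j}f_j'$ with $f_j'\in L^1(H)$, we see that
$$f_jp_n=p_{n+1}f_jp_n,\qquad p_nf_j=p_nf_jp_{n+1}\qquad(0\leq n\leq m-2).$$
The idempotents $q_0=p_0$, $q_n=p_n-p_{n-1}$ $(0<n<m)$ and $q_m=1-p_{m-1}$ are mutually orthogonal and have sum $1$. The preceding identities give $q_nf_jq_{n'}=0$ for $|n-n'|\geq2$.

Expand $\varphi(a,f_2,\dots,f_m)$ into the terms
$$\varphi(a,q_{n_2}f_2q_{n_2'},\dots,q_{n_m}f_mq_{n_m'}),\qquad |n_j-n_j'|\leq1.$$
Consider a term in which $q_m$ occurs. The $m-1$ sets $\{n_j,n_j'\}$ cannot include all the $m$ sets $\{n,n+1\}$ with $0\leq n<m$. So, for some such $n$, each of them lies in $[0,n]$ or in $[n+1,m]$. Since $a=q_0aq_0$, the term vanishes by locality applied to $p_n\perp1-p_n$. Summing the other terms, we obtain
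$$\varphi(a,f_2,\dots,f_m)=\varphi(a,p_Kf_2p_K,\dots,p_Kf_mp_K).$$
The right side does not change when $f_j$ is replaced by $f_jp_K\in L^1(x_jH)$.
\end{proof}

Fix $K\in\mathcal{K}$ and $x_1,\dots,x_m\in G$. The set $\Omega_i=x_iH/K$ is a manifold, identified with $H/K$ by translation. Pushing measures forward identifies $L^1(x_iH)p_K$ with $L^1(\Omega_i)$. The restriction of $\varphi$ to these spaces has a kernel $u\in L^\infty(\Omega)$, where $\Omega=\Omega_1\times\dots\times\Omega_m$.

We need two facts about wave front sets. If $Du=0$ for a differential operator $D$ with smooth coefficients, then the principal symbol of $D$ vanishes on $WF(u)$ \cite[Theorem 8.3.1]{Hor}. If $WF(u)$ contains no covector $(\xi_1,\dots,\xi_m)$ with $\xi_1=0$, then integrating $u$ in the first variable against a test function yields a smooth function \cite[Theorem 8.2.12]{Hor}.

\begin{lemma}\label{l smooth}
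For each $a\in C_c^\infty(\Omega_1)$, the function $\int_{\Omega_1}u(y_1,\cdot)\,a(y_1)\,dy_1$ agrees almost everywhere with a smooth function on $\Omega_2\times\dots\times\Omega_m$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a one-parameter subgroup of $G$. It takes values in $G_e$, which is normal in $G$ and normalises $K$. Therefore $yK\mapsto\gamma(t)yK$ and $yK\mapsto y\gamma(t)K$ are commuting smooth flows on $\Omega_i$. Denote their generators by $L_i$ and $R_i$. For a non-empty proper subset $I$ of $\{1,\dots,m\}$, consider the homogeneous polynomial on $\mathbb{R}^{2m}$
$$\Pi_I(l,r)=\prod_{i\in I,\ j\notin I}(l_i-l_j)(l_i-r_j)(r_i-l_j)(r_i-r_j).$$
We claim that, in the sense of distributions,
\begin{equation}\label{eq pde}
\Pi_I(L,R)^{2m+2}\,u=0.
\end{equation}

Fix $f_i\in C_c^\infty(\Omega_i)$, and define a bounded smooth function on $\mathbb{R}^{2m}$ by
$$T(\alpha,\beta)=\varphi\big(\delta_{\gamma(\alpha_1)}f_1\delta_{\gamma(\beta_1)},\dots,\delta_{\gamma(\alpha_m)}f_m\delta_{\gamma(\beta_m)}\big).$$
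If $\Pi_I(l,r)\neq0$, the sets $\{l_i,r_i:i\in I\}$ and $\{l_j,r_j:j\notin I\}$ are disjoint. Choose Schwartz functions $\sigma,\tau$ on $\mathbb{R}$ such that $\widehat\sigma=1$ on the first set, $\widehat\tau=1$ on the second, and $\widehat\sigma\widehat\tau=0$. The images under $\gamma$ of the measures with densities $\sigma$ and $\tau$ are orthogonal in $M(G)$. By locality, $\int T(\cdot+\theta)h(\theta)\,d\theta=0$, where
$$h(\alpha,\beta)=\prod_{i\in I}\sigma(\alpha_i)\sigma(\beta_i)\prod_{j\notin I}\tau(\alpha_j)\tau(\beta_j).$$
Hence $-(l,r)$ is outside the support of the Fourier transform $\widehat T$. By homogeneity, $\Pi_I$ vanishes on that support. Since $T$ is bounded, $\widehat T$ has order at most $2m+1$, and all derivatives of $\Pi_I^{2m+2}$ up to this order vanish on its support. It follows that $\Pi_I^{2m+2}\widehat T=0$ \cite[Theorem 2.3.3]{Hor}, that is, $\Pi_I(\partial_\alpha,\partial_\beta)^{2m+2}T=0$. Evaluation at the origin gives \eqref{eq pde} tested against $f_1\otimes\dots\otimes f_m$, which proves the claim.

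Now let $\xi=(\xi_1,\dots,\xi_m)$ be a non-zero covector at a point of $\Omega$, with $\xi_1=0$. The set $I=\{i:\xi_i=0\}$ is non-empty and proper. Up to a non-zero constant, the principal symbol of $\Pi_I(L,R)$ at $\xi$ is
\begin{equation}\label{eq symbol}
\prod_{j\notin I}\big(\xi_j(L_j)\,\xi_j(R_j)\big)^{2|I|}.
\end{equation}
Take $K'\in\mathcal{K}$ contained in $K$ and in every $x_jKx_j^{-1}$. The homomorphisms $y\mapsto x_j^{-1}yx_jK$ and $y\mapsto yK$ map $G_e$ onto $(H/K)_e$, and they factor through the Lie group $G_e/(G_e\cap K')\cong(H/K')_e$. Thus, for $j\notin I$, both $\xi_j(L_j)$ and $\xi_j(R_j)$ are non-zero linear functions of the generator $X$ of the image of $\gamma$ in $H/K'$. Choose $X$ outside their finitely many kernels, and let $\gamma$ be a lift of $t\mapsto\exp tX$. Then \eqref{eq symbol} is non-zero, so $\xi\notin WF(u)$ by \eqref{eq pde}. The second fact recalled above completes the proof.
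\end{proof}

\begin{proposition}\label{p continuous}
For every $a\in L^1(G)$, the kernel $F_a$ has a bounded continuous representative.
\end{proposition}

\begin{proof}
The elements $a$ with this property form a closed subspace. The spaces $C_c^\infty(x_1H/K_1)$, with $x_1\in G$ and $K_1\in\mathcal{K}$, span a dense subspace of $L^1(G)$, so we may assume that $a$ belongs to one of them. Then $a=p_{K_0}ap_{K_0}$ for any $K_0\in\mathcal{K}$ contained in $K_1\cap x_1K_1x_1^{-1}$. Given $x_2,\dots,x_m$, take $K$ from Lemma \ref{l compact}. We have $a\in C_c^\infty(x_1H/K)$, and on $x_2H\times\dots\times x_mH$ the kernel $F_a$ is the lift of the smooth function in Lemma \ref{l smooth}. These products of cosets partition $G^{m-1}$ into open sets.
\end{proof}

We may now extend $\varphi$ to $L^1(G)\times M(G)^{m-1}$ by
$$\tphi(a,\mu_2,\dots,\mu_m)=\int_{G^{m-1}}F_a\,d(\mu_2\otimes\dots\otimes\mu_m).$$
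This form has norm $\|\varphi\|$ and is symmetric in its last $m-1$ variables. Let $(e_\lambda)$ be an approximate identity of $L^1(G)$ consisting of probability densities whose supports shrink to $e$. If $a_\lambda\to a$ in $L^1(G)$ and $\mu_j,\nu_j\in M(G)$, then
\begin{equation}\label{eq limit}
\varphi(a_\lambda,\mu_2e_\lambda\nu_2,\dots,\mu_me_\lambda\nu_m)\longrightarrow\tphi(a,\mu_2\nu_2,\dots,\mu_m\nu_m).
\end{equation}
To see this we can replace $a_\lambda$ by $a$. The left side is then the integral of
$$(y_2,\dots,y_m)\mapsto\tphi(a,\mu_2\delta_{y_2}\nu_2,\dots,\mu_m\delta_{y_m}\nu_m)$$
against $e_\lambda\otimes\dots\otimes e_\lambda$. This function is continuous when the measures have compact support, and hence, by uniform approximation, in general.

\begin{lemma}\label{l extension}
The form $\tphi$ has the following properties.
\begin{enumerate}[{\rm (a)}]
\item $\tphi(a,b,\mu_3,\dots,\mu_m)=\tphi(b,a,\mu_3,\dots,\mu_m)$ for $a,b\in L^1(G)$.
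\item $\tphi$ is local.
\item For each $b\in L^1(G)$, the bounded symmetric form on $M(G)^m$ given by
$$\psi_b(\mu_1,\dots,\mu_m)=\sum_{i=1}^m\tphi([b,\mu_i],\mu_1,\dots,\mu_{i-1},\mu_{i+1},\dots,\mu_m)$$
is local.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq limit}, both sides of (a) are the limit of $\varphi(ae_\lambda,be_\lambda,\mu_3e_\lambda,\dots,\mu_me_\lambda)$.

Let $(s_i)$ be a splitting in $M(G)$ and put $w_{i,\lambda}=s_i\mu_ie_\lambda s_i$. Lemma \ref{l local} gives $\varphi(s_1as_1,w_{2,\lambda},\dots,w_{m,\lambda})=0$, and (b) follows from \eqref{eq limit}.

A conjugate of a splitting is again a splitting. Hence $\varphi$ vanishes at the tuple $(e^{tb}w_{i,\lambda}e^{-tb})_i$ for every $t$, and differentiation yields
$$\sum_{i=1}^m\varphi([b,w_{i,\lambda}],w_{1,\lambda},\dots,w_{i-1,\lambda},w_{i+1,\lambda},\dots,w_{m,\lambda})=0.$$
Since $bs_i\mu_i$ and $s_ib$ belong to $L^1(G)$, we have $[b,w_{i,\lambda}]\to[b,s_i\mu_is_i]$ in norm. Now \eqref{eq limit} gives (c).
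\end{proof}

These preparations lead to the solution of Problem \ref{pr group}.

\begin{theorem}\label{th group}
Let $G$ be a locally compact group, $Y$ a Banach space, and $P:L^1(G)\to Y$ a continuous orthogonally additive $m$-homogeneous polynomial with polar $\varphi$. There is a unique bounded linear map $\Phi:L^1(G)\to Y$ such that
$$P(a)=\Phi(a^m)\qquad(a\in L^1(G)).$$
Moreover, $\Phi(a)=\lim_\lambda\varphi(a,e_\lambda,\dots,e_\lambda)$ and $\|\Phi\|=\|\varphi\|$.
\end{theorem}

\begin{proof}
If $\Phi$ exists, then \eqref{eq polar} gives the limit formula, the uniqueness and the equality of norms.

Suppose first that $Y=\mathbb{C}$, and put $\Phi(a)=\tphi(a,1,\dots,1)$. Subtract the polynomial $\Phi(a^m)$ from $P$. By \eqref{eq polar} and \eqref{eq limit}, we may then assume that
\begin{equation}\label{eq norm2}
\tphi(a,1,\dots,1)=0\qquad(a\in L^1(G)),
\end{equation}
and we have to show that $\varphi=0$. We prove by induction on $k=1,\dots,m$ that
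\begin{equation}\tag{$H'_k$}
\tphi(a_1,\dots,a_k,c_{k+1},\dots,c_m)=0
\end{equation}
for all $a_i\in L^1(G)$, $g\in\mathcal{D}(M(G))$ and $c_j\in C_g$. By Lemma \ref{l extension}(a) and (b), the restriction of $\tphi$ to $L^1(G)^k\times M(G)^{m-k}$ has the symmetry and locality required in Proposition \ref{p diagonal}.

Let $b\in L^1(G)$ and $c\in C_g$. Applying the case $k=0$ of that proposition to $\psi_b$, and using \eqref{eq norm2}, we find
\begin{align*}
m\,\tphi([b,c],c,\dots,c)&=\psi_b(c,\dots,c)=\psi_b(c^m,1,\dots,1)\\
&=\tphi([b,c^m],1,\dots,1)=0.
\end{align*}
This is \eqref{eq comm} for $k=1$. Proposition \ref{p diagonal} and \eqref{eq norm2} now give $(H'_1)$.

Let $k\geq2$ and assume $(H'_{k-1})$. Differentiating
$$\tphi(a_2,\dots,a_k,e^{tb}ce^{-tb},\dots,e^{tb}ce^{-tb})=0$$
at $t=0$, we obtain \eqref{eq comm}. So Proposition \ref{p diagonal} reduces $(H'_k)$ to the vanishing of
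$$\tphi(a_1,\dots,a_k,1,\dots,1)=\int_G\tphi(a_1,\dots,a_{k-1},\delta_x,1,\dots,1)\,a_k(x)\,dx.$$
The integrand is zero by $(H'_{k-1})$ with $g=\delta_x$. This completes the induction, and $(H'_m)$ settles the scalar case.

For general $Y$, the scalar case and the Hahn--Banach theorem show that
$$\Big\|\sum_i\alpha_iP(a_i)\Big\|\leq\|\varphi\|\,\Big\|\sum_i\alpha_ia_i^m\Big\|_1$$
for all finite sums. Hence $a^m\mapsto P(a)$ defines a bounded linear map on the span of the $m$-th powers. This span contains the symmetrised products of $a,e_\lambda,\dots,e_\lambda$, which converge to $a$. It is therefore dense, and the map extends to $L^1(G)$.
\end{proof}

The next consequence applies, for instance, to the algebras of $p$-pseudofunctions on $G$.

\begin{corollary}
Let $B$ be a Banach algebra admitting a continuous homomorphism $\theta:L^1(G)\to B$ with dense range. Then every continuous orthogonally additive homogeneous polynomial on $B$ is standard.
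\end{corollary}

\begin{proof}
Let $P$ be such a polynomial, with polar $\varphi$. Theorem \ref{th group} gives $P(\theta(a))=\Phi(a^m)$, and the limit formula yields $\|\Phi(a)\|\leq\|\varphi\|\,\|\theta\|^{m-1}\|\theta(a)\|$. Thus $\Phi$ factors through a bounded linear map on $B$, which represents $P$ by density.
\end{proof}

As in the settings of \cite{CLZ} and \cite{PePu}, we can pass to holomorphic mappings.

\begin{corollary}
Let $U$ be an open ball centred at $0$ in $L^1(G)$, and let $F:U\to Y$ be holomorphic. Suppose that $F(a+b)=F(a)+F(b)$ whenever $a\perp b$ and $a,b,a+b\in U$. Then $F(a)=\sum_{n\geq1}\Phi_n(a^n)$ on $U$, for some bounded linear maps $\Phi_n:L^1(G)\to Y$.
\end{corollary}

\begin{proof}
Clearly $F(0)=0$. Comparing the powers of $\lambda$ in $F(\lambda a+\lambda b)=F(\lambda a)+F(\lambda b)$ shows that the homogeneous terms of the Taylor series are orthogonally additive. Apply Theorem \ref{th group} to each term of degree at least two.
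\end{proof}

\section{Orthogonally additive polynomials on Fourier algebras}

In this section $G$ is compact. Its Fourier algebra $A(G)$ carries the pointwise product and the norm $\|f\|=\sum_\pi d_\pi\|\widehat f(\pi)\|_1$, where $\pi$ runs over the irreducible representations and $d_\pi$ is the dimension of $\pi$. The trigonometric polynomials are dense in $A(G)$. We regard multilinear forms as functionals on tensor powers, and write $f_{(i)}$ for the tensor with $f$ in position $i$ and $1$ elsewhere.

The comparison of differential operators with the weight $d_\pi$, used in both proofs below, comes from the work of B.E. Johnson \cite{John} and of B.E. Forrest, E. Samei and N. Spronk \cite{FSS} on weak amenability.

\begin{lemma}\label{l order one}
Let $G$ be a compact Lie group whose Lie algebra $\mathfrak g$ satisfies $\dim[\mathfrak g,\mathfrak g]\leq3$. Let $B$ be a bounded bilinear form on $A(G)$ which vanishes on pairs with disjoint supports. Then $B$ annihilates $(f_{(1)}-f_{(2)})^2(u\otimes v)$ for all $f,u,v\in A(G)$.
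\end{lemma}

\begin{proof}
Since $C^\infty(G)$ embeds continuously in $A(G)$, the form $B$ defines a distribution on $G\times G$ supported in the diagonal. Fix a trigonometric polynomial $w$. The distribution $h\mapsto\langle B,w(x)h(x^{-1}y)\rangle$ on $G$ is supported at $e$, so it equals $h\mapsto(Dh)(e)$ for some $D$ in the complexified enveloping algebra of $\mathfrak g$. If $h=\langle\pi(\cdot)\xi,\eta\rangle$ with $\xi,\eta$ unit vectors, then $h(x^{-1}y)$ is a sum of $d_\pi$ elementary tensors whose factors have norm at most one in $A(G)$. Consequently,
$$\|\pi(D)\|\leq\|B\|\,\|w\|\,d_\pi.$$

We claim that $D$ has order at most one. Suppose that $\mathfrak g$ is not abelian, so that $G_e$ is a finite cover of some $\T^r\times SO(3)$. Let $\chi\in\mathbb{Z}^r$ be a character of $\T^r$, and let $\sigma_n$ be the irreducible representation of $SO(3)$ of dimension $2n+1$. Then $\chi\otimes\sigma_n$ occurs in an irreducible representation of $G$ of dimension at most $[G:G_e](2n+1)$. Hence $\|(\chi\otimes\sigma_n)(D)\|\leq C(n+1)$, uniformly in $\chi$. Write $D=\sum_\alpha Z^\alpha D_\alpha$, where the $Z^\alpha$ are monomials in a basis of the centre of $\mathfrak g$ and the $D_\alpha$ belong to the enveloping algebra of $\mathfrak{so}(3)$. A bounded polynomial on $\mathbb{Z}^r$ is constant, so
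$$\sigma_n(D_\alpha)=0\quad(\alpha\neq0),\qquad\|\sigma_n(D_0)\|\leq C(n+1).$$
Identify $\mathfrak{so}(3)$ with $\mathbb{R}^3$. If $v_n$ is a unit vector of highest weight for $\sigma_n$ about the axis $\omega\in S^2$, then $n^{-1}\sigma_n(X)v_n-i\langle\omega,X\rangle v_n\to0$ for each $X$. So, for a non-zero element $E$ of order $k$, the numbers $n^{-k}\|\sigma_n(E)v_n\|$ tend to the modulus of the principal symbol of $E$ at $\omega$, which is non-zero for some $\omega$. It follows that $D_\alpha=0$ for $\alpha\neq0$ and that $D_0$ has order at most one. When $\mathfrak g$ is abelian, the characters alone show that $D$ is constant. This proves the claim.

By density we may assume that $f,u,v$ are trigonometric polynomials. Then $f(xz)-f(x)$ is a finite sum of products $w(x)h(z)$ of trigonometric polynomials with $h(e)=0$. Thus $(f(x)-f(y))^2u(x)v(y)$ is a finite sum of functions $w(x)h(x^{-1}y)$ in which $h$ and its differential vanish at $e$. By the claim, $B$ annihilates each of them.
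\end{proof}

\begin{theorem}\label{th Fourier}
For a compact group $G$, the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item Every continuous orthogonally additive homogeneous polynomial on $A(G)$ is standard.
\item Every scalar-valued continuous orthogonally additive $4$-homogeneous polynomial on $A(G)$ is standard.
\item The commutator subgroup of $G_e$ is trivial or isomorphic to $SU(2)$ or $SO(3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is clear.

(c)$\Rightarrow$(a). It suffices to prove that $\varphi(f,\dots,f)=\varphi(f^m,1,\dots,1)$ when the polar $\varphi$ is scalar-valued and $f$ is a trigonometric polynomial. Such an $f$ belongs to the unital subalgebra $A(G/K)$ for some Lie quotient $G/K$, which again satisfies (c). So we may assume that $G$ is a Lie group.

Let $u_1,\dots,u_m\in A(G)$, where the supports of $u_1$ and $u_2$ are at distance $\varepsilon>0$. With a smooth partition of unity, decompose each $u_i$ into pieces whose supports have diameter less than $\varepsilon/m$. In any resulting tuple, no chain of intersecting supports joins the first entry to the second. The entries therefore fall into two mutually orthogonal non-empty families, and Lemma \ref{l local} gives $\varphi(u_1,\dots,u_m)=0$.

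By Lemma \ref{l order one} and symmetry, $\varphi$ annihilates the ideal generated by the squares $(f_{(i)}-f_{(j)})^2$. The span of these squares contains all the products $(f_{(i)}-f_{(1)})(f_{(j)}-f_{(1)})$. The polynomial
$$t_1\cdots t_m-\frac1m(t_1^m+\dots+t_m^m)$$
vanishes, together with its gradient, on the diagonal. So it lies in the ideal generated by the products $(t_i-t_1)(t_j-t_1)$. Substituting $t_i=f_{(i)}$ gives the required identity.

(b)$\Rightarrow$(c). The commutator subgroup of $G_e$ is the quotient of a product of simply connected compact simple Lie groups by a totally disconnected central subgroup \cite[Chapter 9]{HM}. If (c) fails, then $G$ has a closed connected Lie subgroup $S$ whose Lie algebra $\mathfrak s$ is either $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ or simple of rank at least two. In both cases there are non-zero commuting $X_1,X_2\in\mathfrak s$ such that
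\begin{equation}\label{eq dim}
\|\pi(X_1)\|\,\|\pi(X_2)\|\leq C\,d_\pi
\end{equation}
for every irreducible representation $\pi$ of $S$. In the first case take one vector from each summand. In the second take $X_1=X_2\neq0$. If $\pi$ has highest weight $\Lambda$, then $\|\pi(X_1)\|\leq C'|\Lambda|$. All factors in Weyl's dimension formula are at least $1$, and two of them are at least $c|\Lambda|$, namely those of the highest root and of a simple root $\alpha$ maximising $\langle\Lambda,\alpha\rangle$. This proves \eqref{eq dim}.

For trigonometric polynomials on $S$ put $B(u,v)=\int_S(X_1X_2u)\,v$. This form is symmetric and non-zero, and $B(1,\cdot)=0$. By Parseval's identity and \eqref{eq dim},
$$|B(u,\overline v)|\leq C\sum_\pi d_\pi^2\,\|\widehat u(\pi)\|_2\,\|\widehat v(\pi)\|_2\leq C\|u\|\,\|v\|,$$
so $B$ extends to $A(S)$. Since $X_1X_2$ has order two, its triple commutators with multiplication operators vanish. By continuity, $B$ annihilates every multiple of a product of three factors of the form $h_{(1)}-h_{(2)}$ with $h\in A(S)$. If $fg=0$, then
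$$f^2\otimes g^2=-(f_{(1)}-f_{(2)})^2(g_{(1)}-g_{(2)})\,g_{(2)},$$
and hence $B(f^2,g^2)=0$. Thus $Q(f)=B(f^2,f^2)$ is orthogonally additive, and
$$Q(1+tf)=4t^2B(f,f)+O(t^3).$$
Restriction maps $A(G)$ onto $A(S)$ \cite{Herz}. Therefore $P(f)=Q(f|_S)$ is a non-zero continuous orthogonally additive polynomial on $A(G)$ whose derivative at $1$ is zero. A standard polynomial $\Phi(f^4)$ has derivative $4\Phi$ at $1$, so $P$ is not standard.
\end{proof}

Problem \ref{pr general} remains open in general. Our proofs of Theorems \ref{th unital} and \ref{th group} rely on the functional calculus of doubly power-bounded elements, and they do not decide the following case. Recall from \cite{ABEV09} that $A$ has \emph{property $\mathbb{B}$} if every bounded bilinear map $\psi$ on $A$ which vanishes on the pairs with $ab=0$ satisfies $\psi(ab,c)=\psi(a,bc)$ for all $a,b,c$.

\begin{problem}
Let $A$ be a Banach algebra with property $\mathbb{B}$ and a bounded approximate identity. Is every continuous orthogonally additive homogeneous polynomial on $A$ standard?
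\end{problem}

\end{document}
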